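\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\gen}[1]{\partial_{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ve}{\mathfrak v}
\newcommand{\bb}{\mathfrak b}
\newcommand{\s}{\mathfrak s}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sl}{sl}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf Symmetry classification of KdV-type evolution equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the Lie point symmetries of the real analytic equations
$u_t=u_n+F(t,x,u,\dots,u_{n-1})$ for every order $n\ge3$, with no restriction on the dimension of the algebra. All symmetry algebras of non-linearizable equations are listed, together with the invariant equations. We prove that their dimension is at most $n+2$, with the Schwarzian KdV equation as the only exception. The bound is attained by five families of equations in every order, by two further families in order three and by one further family in order four. Every non-solvable algebra in the list is the direct sum of $\Sl(2,\R)$ and a radical of dimension at most three.
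\end{abstract}

\section{Introduction}

This article is concerned with the group classification of the equations
\begin{equation}\label{main}
u_t=u_n+F(t,x,u,u_1,\dots,u_{n-1}),\qquad u_j=\partial_x^ju,\quad n\ge3 .
\end{equation}
The class contains the flows of the KdV and mKdV hierarchies, the Kawahara equation and, after time reversal, the Kuramoto--Sivashinsky equation. It also contains the Schwarzian KdV equation
\begin{equation}\label{skdv}
u_t=u_3-\frac32\,\frac{u_2^2}{u_1}.
\end{equation}

The case $n=3$ was studied by G\"ung\"or, Lahno and Zhdanov \cite{GLZ}. They listed the equations invariant under solvable algebras of dimension at most four and examined algebras with a Levi factor. They left open the solvable algebras of dimension five and higher, and conjectured that proper semi-direct sums of a Levi factor and a radical do not occur. For the wider class of quasilinear third-order equations, algebras with a Levi factor were later classified in \cite{BGL}, and solvable algebras up to dimension five in \cite{BG2}. For $n=4$, semi-simple algebras and solvable algebras up to dimension four were treated in \cite{HLQZ}. These works follow the method of \cite{ZL}, in which abstract Lie algebras are realized one at a time. The method depends on tables of solvable algebras, which exist only in low dimensions.

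Several results are known in arbitrary order. Magadeev \cite{Mag} proved, over $\mathbb C$, that an evolution equation of order $n$ is either contact equivalent to a linear one or has at most $n+5$ independent contact symmetries. His bound is attained by a fully nonlinear equation. He also classified the algebras that occur, but did not give the corresponding list of equations (see the account in \cite{BP}). Linear equations were classified by Bihlo and Popovych \cite{BP}. The classes $u_t=F(u_n)$ and $u_t+uu_x=F(u_n)$ were recently revisited in \cite{BL}.

Here we obtain, for every $n\ge3$, all symmetry algebras of non-linearizable equations \eqref{main} and all invariant equations (Theorems \ref{thm:levi} and \ref{thm:solv}). The dimension turns out to be at most $n+2$ unless the equation is equivalent to \eqref{skdv} (Theorem \ref{thm:bound}). We determine which algebras occur as maximal ones, and give an irredundant list of the equations with exactly $n+2$ symmetries (Theorems \ref{thm:max} and \ref{thm:ext}). For $n=3$ this settles the problem left open in \cite{GLZ}. The third-order equations in our lists fall within the scope of \cite{GLZ,BGL,BG2}. What we add in that order is the proof that there are no solvable algebras of dimension greater than five.

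We use no tables of abstract Lie algebras. Instead, a symmetry algebra is filtered according to whether its elements move $t$, fix $t$, or fix both $t$ and $x$. The three layers are controlled by the fact that independent symmetries remain independent over the functions of $t$.

Section 2 collects the basic formulas, and Section 3 deals with infinite-dimensional algebras. Non-solvable and solvable algebras are classified in Sections 4 and 5. Section 6 treats maximal algebras, and Section 7 contains concluding remarks.

\section{Determining equations and equivalence transformations}

All functions are real analytic and all statements are local. We work on a product of intervals in the $(n+2)$-dimensional space $J$ of the variables $t,x,u,\dots,u_{n-1}$, and shrink it when necessary. Our normal forms therefore hold near every point of an open dense set. An equation is \emph{linearizable} if a point transformation maps it to a linear equation on some open set. A \emph{symmetry algebra} is any Lie algebra of point symmetries, not necessarily the maximal one.

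We write $H=u_n+F$ and $H_j=\partial H/\partial u_j$. The total $x$-derivative is $D$, and $D_t=\gen t+\sum_j(D^jH)\gen{u_j}$. The linearization of a differential function $I$ is the operator $I_*=\sum_j I_{u_j}D^j$. A dot denotes $d/dt$.

The first two propositions are standard; compare \cite{GLZ,BP}.

\begin{pro}
The point transformations between equations \eqref{main} are
\begin{equation}\label{equiv}
\tilde t=T(t),\quad \tilde x=\chi(t)x+Y(t),\quad \tilde u=U(t,x,u),\qquad \chi^n=\dot T\ne0,\quad U_u\ne0 .
\end{equation}
They act by
\begin{equation}\label{action}
\tilde u_j=\chi^{-j}D^jU,\qquad
\tilde H=\chi^{-n}\bigl(U_uH+U_t-(\dot\chi x+\dot Y)\tilde u_1\bigr).
\end{equation}
The symmetries of \eqref{main} are the vector fields
\begin{equation}\label{vf}
X=\tau(t)\gen t+\xi\gen x+\phi(t,x,u)\gen u,\qquad \xi=\varepsilon x+\rho(t),\quad \varepsilon=\dot\tau/n,
\end{equation}
that satisfy the determining equation
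\begin{equation}\label{deq}
XH=\phi_t+(\phi_u-\dot\tau)H-\xi_tu_1 .
\end{equation}
Here $X$ is prolonged by $Xu_j=D^j\phi-j\varepsilon u_j$, so that $[X,D]=-\varepsilon D$.
\end{pro}

\begin{proof}
A transformation between evolution equations of order at least two has $\tilde t=T(t)$ \cite{Mag,BP}. The chain rule gives $\tilde H_n=(D\tilde x)^nH_n/\dot T$. Hence $(D\tilde x)^n=\dot T$, which yields \eqref{equiv} and \eqref{action}. Formulas \eqref{vf} and \eqref{deq} are their infinitesimal versions.
\end{proof}

Put $\omega=H_{n-1}/n$ and $\Lambda=\partial^2F/\partial u_{n-1}^2$. Differentiating \eqref{action} with respect to $u_{n-1}$ and using $n\ge3$, we find
\begin{equation}\label{omega}
\tilde\omega=\chi^{-1}\bigl(\omega-D\ln|U_u|\bigr),\qquad \tilde\Lambda=\chi^{n-2}U_u^{-1}\Lambda .
\end{equation}
In particular, an equation with $\Lambda\ne0$ is not linearizable.

The projection of $X$ to the $(t,x)$-plane is denoted by $\bar X=\tau\gen t+\xi\gen x$.

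\begin{pro}\label{pro:straight}
A non-zero field \eqref{vf} is equivalent to $\pm\gen t$ if $\tau\ne0$, to $\gen x$ if $\tau=0$ and $\rho\ne0$, and to $\gen u$ otherwise.

If a Lie algebra of fields \eqref{vf} has a basis with pointwise independent projections, then a change of $u$ makes all the coefficients $\phi$ vanish. This change can be taken to be $\kappa(t,x)u$ if each $\phi$ is linear homogeneous in $u$, and $u+\gamma(t,x)$ if each $\phi$ is independent of $u$.
\end{pro}

\begin{proof}
For the second assertion, the Frobenius theorem gives a common invariant $U$ with $U_u\neq0$. If we choose $U=u$ over a transversal to the projected orbits, it has the stated form. For the first assertion take $\dot T=|\tau|^{-1}$ and $\tau\dot Y+\chi\rho=0$ when $\tau\neq0$, and $\chi=\rho^{-1}$ when $\tau=0\neq\rho$. Then apply the second assertion. In the remaining case solve $\phi U_u=1$.
\end{proof}

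The characteristic $Q=\phi-\xi u_1-\tau H$ of a symmetry determines $X$. It satisfies \cite{Olver}
\begin{equation}\label{char}
D_tQ=H_*Q,\qquad XI=I_*Q+\tau D_tI+\xi DI
\end{equation}
for every differential function $I$. Let $\M$ be the field of quotients of analytic differential functions. Its subfield $\C=\ker D$ consists of the functions of $t$. The following elementary fact will be used throughout.

\begin{pro}\label{pro:ind}
The characteristics of linearly independent symmetries are linearly independent over $\C$.
\end{pro}

\begin{proof}
Otherwise there is a relation $Q_m=\sum_{i<m}c_i(t)Q_i$ in which $Q_1,\dots,Q_{m-1}$ are independent over $\C$. Applying $D_t-H_*$ gives $\sum\dot c_iQ_i=0$. So the $c_i$ are constants, a contradiction.
\end{proof}

\section{Linearizable equations}

We first show that only linearizable equations have infinite-dimensional symmetry algebras. For contact transformations over $\mathbb C$ this is due to Magadeev \cite{Mag}. We include a direct proof in our setting.

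Suppose that \eqref{main} has an infinite-dimensional symmetry algebra $\g$.

\begin{pro}\label{pro:inf}
Let $I\in\M$. If the functions $XI$, $X\in\g$, span a finite-dimensional space over $\C$, then $I$ depends only on $t$ and $x$.
\end{pro}

\begin{proof}
By \eqref{char}, the functions $I_*Q=XI-\tau D_tI-\varepsilon xDI-\rho DI$ span a finite-dimensional $\C$-space. The operator $I_*$ is $\C$-linear. If it is non-zero, the dimension of its kernel over $\C$ is at most its order. The characteristics would then span a finite-dimensional $\C$-space, contrary to Proposition \ref{pro:ind}.
\end{proof}

Put $\psi=\phi_u$. Since $\partial(D^i\phi)/\partial u_j=\binom ijD^{i-j}\psi$, differentiating \eqref{deq} with respect to $u_j$ gives
\begin{equation}\label{Hj}
XH_j=-(n-j)\varepsilon H_j-\sum_{i>j}\binom ijH_iD^{i-j}\psi-\delta_{j1}\xi_t+\delta_{j0}D_t\psi .
\end{equation}
In particular,
\begin{equation}\label{Xomega}
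X\omega=-\varepsilon\omega-D\psi .
\end{equation}
Let $\nabla=D+\omega$ and write $H_*=\sum_{j=0}^nC_j\nabla^j$, so that $C_n=1$ and $C_{n-1}=0$. The $C_j$ are the classical semi-invariants of a linear differential operator. In terms of commutators of operators on $\M$, relations \eqref{Xomega} and \eqref{Hj} say that
\[
[X-\psi,\nabla]=-\varepsilon\nabla,\qquad [X-\psi,H_*]=-n\varepsilon H_*-\xi_tD+(D_t\psi).
\]
Therefore $XC_j=-(n-j)\varepsilon C_j-\delta_{j1}\xi_t$ for $j\ge1$. By Proposition \ref{pro:inf}, these $C_j$ depend only on $t$ and $x$. It follows that
\[
H_1=\sum_{j\ge1}jC_j\nabla^{j-1}(1)=nD^{n-2}\omega+\cdots,
\]
where the dots stand for a polynomial in $\omega,\dots,D^{n-3}\omega$ with coefficients depending on $t,x$. As $H_1$ has order at most $n-1$, the order of $\omega$ is at most one.

Consider the variational derivative $E=\omega_u-D\omega_{u_1}$. Differentiating \eqref{Xomega} gives
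\[
X\omega_{u_1}=-\psi\omega_{u_1}-\psi_u,\qquad
X\omega_u=-(\psi+\varepsilon)\omega_u-\omega_{u_1}D\psi-D\psi_u ,
\]
and hence $XE=-(\psi+\varepsilon)E$. Suppose that $E\ne0$. Then $I=D\ln|E|-\omega$ satisfies $XI=-\varepsilon I$, so $I=I(t,x)$. But then $\omega$ is a total derivative and $E=0$, a contradiction.

Thus $E=0$, that is, $\omega=Db(t,x,u)$. By \eqref{omega}, a change of $u$ with $U_u=e^b$ makes $\omega=0$. For the new equation $H_j=C_j$ depends only on $t,x$ when $j\ge1$. Moreover $\psi=\psi(t)$ by \eqref{Xomega}, and $XH_0=-n\varepsilon H_0+\dot\psi$ by \eqref{Hj}. So $H_0=H_0(t,x)$ as well, and the equation is linear. We have proved the following.

\begin{thm}\label{thm:lin}
The maximal symmetry algebra of a non-linearizable equation \eqref{main} is finite-dimensional.
\end{thm}

Linear equations are classified in \cite{BP} and will not be considered further.

\section{Equations invariant under algebras with a nontrivial Levi factor}

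From now on $\g$ is a symmetry algebra of a non-linearizable equation. It has the ideals
\[
\h=\{X\in\g:\tau=0\},\qquad \ve=\{X\in\g:\tau=\rho=0\}.
\]
We identify $\bar\g=\g/\ve$ with the algebra of projections $\bar X$, and $\h/\ve$ with the space $R$ of coefficients $\rho(t)$ of elements of $\h$. The numbers
\[
p=\dim\g/\h,\qquad r=\dim R
\]
are invariant under \eqref{equiv}. We also put
\[
S=nt\gen t+x\gen x,\qquad \theta=xD .
\]

We shall use Lie's theorem on the line \cite{Olver2}. Near a generic point and in a suitable coordinate $y$, a non-zero finite-dimensional algebra of analytic vector fields on an interval is $\spn{\gen y}$, $\spn{\gen y,y\gen y}$ or $\spn{\gen y,y\gen y,y^2\gen y}$. In particular, $p\le3$.

\subsection{The vertical ideal and the projected algebra}

The next statement is Lie's list of intransitive algebras in the plane, with one more parameter.

\begin{pro}\label{pro:vert}
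After a change of $u$, the ideal $\ve$ is of one of the types
\[
\mathrm A_k:\ W\gen u\ \ (k\ge0),\qquad
\mathrm B_k:\ W\gen u+\spn{u\gen u}\ \ (k\ge1),\qquad
\s_u=\spn{\gen u,u\gen u,u^2\gen u},
\]
where $W$ is a $k$-dimensional space of functions of $t,x$.
\end{pro}

\begin{proof}
If $\ve\ne0$ is abelian, we transform one element to $\gen u$ and obtain type $\mathrm A_k$.

Let $\ve$ be solvable and non-abelian. By Lie's theorem, $[\ve,\ve]$ is abelian on each line $(t,x)=\text{const}$, so it is abelian. We may assume that it contains $\gen u$. Then it consists of fields $f(t,x)\gen u$, and each element of $\ve$ has $\phi=\alpha(t,x)u+\beta(t,x)$. Repeated commutation with this element, starting from $\gen u$, shows that $\alpha^j\gen u\in\ve$ for all $j$. So $\alpha$ is constant. Some $\alpha$ is non-zero, and a shift of $u$ gives type $\mathrm B_k$.

If $\ve$ is not solvable, it contains a simple subalgebra. This subalgebra acts faithfully on some line $(t,x)=\text{const}$ and is therefore $\Sl(2,\R)$. Two of its standard generators can be transformed to $\gen u$ and $u\gen u$. The commutation relations force the third to be $u^2\gen u$. By Lie's theorem, every $\phi$ in $\ve$ is then quadratic in $u$. Since the adjoint module of $\s_u$ is absolutely irreducible, $\ve=V\otimes\s_u$ for a finite-dimensional space $V$ of functions of $t,x$. Closure under commutators gives $VV\subset V$, so $V=\R$.
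\end{proof}

\begin{pro}\label{pro:base}
If $1$ and $t$ occur among the coefficients $\tau$ of $\g$, then $R$ is the space of polynomials of degree less than $r$. If $p\le2$ and $r\le1$, then $\bar\g$ is equivalent to one of
\begin{gather*}
\bb_0=0,\qquad \bb_1=\spn{\gen t},\qquad \bb_2=\spn{\gen x},\\
\bb_3=\spn{\gen t,e^{\lambda t}\gen x}\ \ (\lambda\in\R),\qquad \bb_4=\spn{\gen t,S},\qquad \bb_5=\spn{\gen t,\gen x,S}.
\end{gather*}
\end{pro}

\begin{proof}
A field $X$ acts on $R$ by $\rho\mapsto\tau\dot\rho-\dot\tau\rho/n$. Under the first hypothesis $R$ is invariant under $d/dt$ and $t\,d/dt$. The relation $[d/dt,t\,d/dt]=d/dt$ makes $d/dt$ nilpotent on $R$, which proves the first claim.

For $p\le1$ the second claim follows from Proposition \ref{pro:straight}. For $p=2$ we may assume that $\bar\g$ contains $\gen t$ and $S+\rho\gen x$. Then $\dot\rho\in R$, so $\rho$ is a polynomial of degree at most $r$. There is a polynomial $Y$ of degree at most $r$ with
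\begin{equation}\label{shift}
nt\dot Y-Y+\rho=0 .
\end{equation}
The shift $x\to x+Y$ removes $\rho$. It changes $\gen t$ by $\dot Y\gen x$, which belongs to $\bar\g$.
\end{proof}

Since $\h/\ve$ is abelian, $\g$ is non-solvable exactly when $p=3$ or $\ve=\s_u$.

\subsection{The case $p=3$}

By Levi's theorem, a subalgebra $\s\simeq\Sl(2,\R)$ of $\g$ projects onto $\g/\h$. By Propositions \ref{pro:base} and \ref{pro:straight} we may take $\s=\spn{\gen t,S,K}$, where $K$ has $\tau=nt^2$. The relations $[\gen t,K]=2S$ and $[S,K]=nK$ give $K=nt^2\gen t+2tx\gen x+x^nf(u)\gen u$. If $f=0$, the characteristics satisfy $Q_K=2tQ_S-nt^2Q_{\gen t}$, contrary to Proposition \ref{pro:ind}. So a change of $u$ gives
\[
\s=\s_t=\spn{\gen t,\ S,\ K=nt^2\gen t+2tx\gen x+x^n\gen u}.
\]
The only fields $\phi\gen u$ commuting with $\s_t$ are the constant multiples of $\gen u$.

We claim that $\h\subset\spn{\gen u}$. The field $K$ acts on $R$ by $t^j\mapsto(nj-2)t^{j+1}$. Since $n\ge3$, this always raises the degree, so $R=0$. If $\ve$ were simple, we could choose $\s$ in its centralizer, which is impossible by the previous paragraph. So $\ve$ is of type $\mathrm A_k$ or $\mathrm B_k$.

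Let $k\ge1$, and let $\mathfrak w$ be the $k$-dimensional abelian ideal $\ve$ or $[\ve,\ve]$, respectively. Each irreducible $\s_t$-submodule of $\mathfrak w$ contains an eigenvector $e$ of $\operatorname{ad}S$ commuting with $\gen t$. Thus
\[
e=|x|^af(u)\gen u,\qquad [K,e]=|x|^a(2atf+x^nf')\gen u .
\]
The $t$-free term of $(\operatorname{ad}K)^je$ is $|x|^ax^{nj}f^{(j)}\gen u$. As $\operatorname{ad}K$ is nilpotent, $f$ is a polynomial. The relation $[e,[K,e]]=0$ gives $ff''=f'^2$, so $f$ is constant. Now $[K,e]=2ate$, and Proposition \ref{pro:ind} forces $a=0$. Hence $\mathfrak w=\spn{\gen u}$. Since $\dim\ve/\mathfrak w\le1$, the algebra $\s_t$ acts trivially on $\ve$, and the claim follows.

For $\s_t$ the determining equations are $H_t=0$, $SH=-nH$ and $(x^n\gen u)H=-2xu_1$, where the fields are prolonged. Their general solution gives
\begin{equation}\label{proj}
u_t=-\frac1n\,x^{2-n}u_1^2+x^{-n}\bigl(z_{n-1}+G(z_0,\dots,z_{n-2})\bigr),\qquad z_j=\theta^j(\theta-n)u .
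\end{equation}
Here and below $G$ is an arbitrary function of its arguments, or a constant if there are none. Equation \eqref{proj} admits $\gen u$ exactly when $G$ is independent of $z_0$.

\subsection{The case $\ve=\s_u$}

Now $\g$ is the direct sum of $\s_u$ and its centralizer, whose elements have $\phi=0$. The characteristics of the fields $\rho\gen x$ are proportional over $\C$, so $r\le1$. We have just seen that $p\le2$. Hence $\g=\s_u\oplus\bb_i$ for some $i$.

Let $\sigma=u_3/u_1-\frac32(u_2/u_1)^2$ be the Schwarzian derivative, and put $\sigma_j=D^j\sigma$. Condition \eqref{deq} for $\s_u$ says that $H/u_1$ is a differential invariant of $\s_u$. Therefore
\begin{equation}\label{schw}
u_t=u_1\bigl(\sigma_{n-3}+\Phi(t,x,\sigma_0,\dots,\sigma_{n-4})\bigr).
\end{equation}
For a field with $\phi=0$ we have $X\sigma_j=-(j+2)\varepsilon\sigma_j$, and \eqref{deq} becomes $X\Phi=-(n-1)\varepsilon\Phi-\xi_t$. With $j$ running over $0,\dots,n-4$, the solutions are
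\begin{equation}\label{schwlist}
\begin{aligned}
\bb_0&:\ \Phi=G(t,x,\sigma_j), &\qquad \bb_3&:\ \Phi=-\lambda x+G(\sigma_j),\\
\bb_1&:\ \Phi=G(x,\sigma_j), & \bb_4&:\ \Phi=x^{1-n}G(x^{j+2}\sigma_j),\\
\bb_2&:\ \Phi=G(t,\sigma_j), & \bb_5&:\ \Phi=|\sigma|^{(n-1)/2}G\bigl(|\sigma|^{-(j+2)/2}\sigma_j,\ j\ge1\bigr).
\end{aligned}
\end{equation}
For $n=3$ the last entry is to be replaced by $\Phi=0$, which gives \eqref{skdv}. The two cases together yield the following theorem.

\begin{thm}\label{thm:levi}
A non-solvable symmetry algebra of a non-linearizable equation \eqref{main} is equivalent to $\s_t$, to $\s_t\oplus\spn{\gen u}$, or to $\s_u\oplus\bb_i$ with $0\le i\le5$. The invariant equations are given by \eqref{proj}--\eqref{schwlist}. In particular, the algebra is the direct sum of $\Sl(2,\R)$ and a radical of dimension at most three.
\end{thm}

\section{Equations invariant under solvable algebras}

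In this section $p\le2$ and $\ve$ is of type $\mathrm A_k$ or $\mathrm B_k$. If $k\ge1$, then $W\gen u$ is a non-zero ideal of $\g$. Hence every element of $\g$ has the form
\begin{equation}\label{aff}
X=\bar X+\bigl(\alpha(t,x)u+\beta(t,x)\bigr)\gen u
\end{equation}
and acts on $W$ by $f\mapsto\bar Xf-\alpha f$. For type $\mathrm B_k$ we have $\beta\in W$, because $[X,u\gen u]=\beta\gen u$.

We write $G_\mu$ for an arbitrary function of the indicated variables $u_j$ that satisfies
\[
\sum_j(\mu-j)u_j\frac{\partial G_\mu}{\partial u_j}=(\mu-n)G_\mu .
\]

\subsection{Invariance under the vertical ideal}

By Proposition \ref{pro:ind}, a basis $f_1,\dots,f_k$ of $W$ has a non-zero Wronskian with respect to $x$. So an operator in $D$ of order less than $k$ that vanishes on $W$ is zero. There are unique operators $L=D^k+\cdots$ and $B$, with coefficients depending on $t,x$ and with $B$ of order less than $k$, such that
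\[
Lf=0,\qquad f_t=Bf\qquad (f\in W).
\]
For $k=0$ we have $L=1$ and $B=0$. The kernel of $L$ consists of the sums $\sum c_i(t)f_i$, and $\gen t-B$ maps such a sum to $\sum\dot c_if_i$.

Condition \eqref{deq} for $W\gen u$ says that $H-Bu$ is invariant under the prolonged fields $f_i\gen u$. It is therefore a function of $t,x,Lu,DLu,\dots$. If $k\ge n$, this makes the equation linear. Hence $m=n-k\ge1$, and the equation is
\begin{equation}\label{EW}
u_t=Au+\Psi(t,x,w),\qquad w=(w_0,\dots,w_{m-1}),\quad w_j=D^jLu .
\end{equation}
Here $A=D^n+\cdots$ is any linear operator that agrees with $B$ on $\ker L$, for instance $B+D^mL$. For type $\mathrm B_k$ the function $\Psi$ must also be homogeneous of degree one in $w$. If $m=1$, the equation is then linear. Consequently
\begin{equation}\label{kbound}
k\le n-1\ \text{ for type }\mathrm A_k,\qquad k\le n-2\ \text{ for type }\mathrm B_k .
\end{equation}
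For $n=3$ this agrees with the linearizability criterion of \cite{BG1}.

Call a pair of operators $L$ and $A=D^n+\cdots$ \emph{admissible} if $L$ has order $k$ and $\gen t-A$ maps $\ker L$ into itself. In a basis of $\ker L$, the operator $\gen t-A$ is a linear first-order system in $t$. So it maps $\ker L$ onto itself with a $k$-dimensional kernel
\[
W=\{f: Lf=0,\ f_t=Af\},
\]
and every equation \eqref{EW} admits $W\gen u$.

\subsection{Algebras with $r\le1$}

We take $\bar\g=\bb_i$ and suppose first that $k\ge1$. For type $\mathrm A_k$ the linear parts $\bar X+\alpha u\gen u$ of the fields \eqref{aff} form an algebra isomorphic to $\bar\g$. For type $\mathrm B_k$ the same holds for the ideal of elements that have zero trace on $W$. This ideal is complementary to $u\gen u$, and we work with it.

By Proposition \ref{pro:straight}, multiplying $u$ by a function of $t,x$ gives $\alpha=0$ when $i\le4$. For $\bb_5$ we arrange this for the generators over $\gen t$ and $\gen x$. The commutation relations then show that the generator over $S$ has a constant coefficient $\alpha=\mu$. In every case $W$ is invariant under $\bar\g$.

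\medskip\noindent{\bf I. The operators $L$ and $A$.}
If $\gen t\in\bar\g$, differentiating $Lf=0$ and $f_t=Bf$ in $t$ shows that $L_t$ and $B_t$ vanish on $W$. So $L$ and $B$ are independent of $t$.

Let $e^{\lambda t}\gen x\in\bar\g$, and let $P$ be its characteristic polynomial on $W$. Then $L=e^{-k\lambda t}P(e^{\lambda t}D)$. Thus $L=P(D)$ when $\lambda=0$, and $L=D^k$ for $\bb_3$ with $\lambda\ne0$. Applying $\gen t-B$ to $e^{\lambda t}Df$ shows that $\lambda D+B_x$ vanishes on $W$. Hence $B_x=-\lambda D$, except when $k=1$ and $\lambda\ne0$, in which case $L=D$ and $B_x=0$. Either way we can choose $A$ so that $A+\lambda xD$ is independent of $x$.

Let $\gen t,S\in\bar\g$. The operators $[S,x^kL]$ and $[S,x^n(\gen t-B)]=-[S,x^nB]$ have order less than $k$ and vanish on $W$. So $x^kL$ and $x^nB$ are polynomials in $\theta$ with constant coefficients. For $\bb_4$ it is convenient to rename $x^kL$ as $L$ and to put $w_j=\theta^jLu$. For $\bb_5$ these conditions together give $L=D^k$ and $B=0$, and we take $A=D^n$.

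\medskip\noindent{\bf II. The algebras $\bb_0,\dots,\bb_4$.}
For type $\mathrm B_k$ we may take $\beta=0$. For type $\mathrm A_k$ over $\bb_1$ or $\bb_2$, a shift of $u$ achieves the same. In these cases \eqref{deq} reads $(\bar X+\dot\tau)\Psi=0$, where $\bar X$ acts on $t,x$ with $w$ held fixed.

Consider type $\mathrm A_k$ over $\bb_3$ or $\bb_4$. On the variables $t,x,w_0$ the algebra acts by the fields $\bar X+(L\beta)\gen{w_0}$, which form a copy of $\bar\g$. By Proposition \ref{pro:straight} they have an invariant $w_0+\gamma_0(t,x)$. Adding to $u$ a solution of $L\gamma=\gamma_0$ gives $L\beta=0$ for all $X$. Equation \eqref{deq} now becomes
\begin{equation}\label{cocycle}
(\bar X+\dot\tau)\Psi=(\gen t-A)\beta,\qquad L\beta=0 .
\end{equation}
It can be solved for $\beta$ exactly when its left side is a function of $t,x$ lying in $\ker L$. The solution is unique modulo $W$.

Fix a value $w^0$ and put $q=\Psi(t,x,w^0)$. The operators $\bar X+\dot\tau$ commute with $L$, so the solvability condition says that they annihilate both $\Psi-q$ and $Lq$. Thus
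\[
\bb_3:\ \Psi=q+G(w),\ \ Lq=\text{const};\qquad
\bb_4:\ \Psi=q+x^{-n}G(w),\ \ Lq=\text{const}\cdot x^{-n}.
\]
Adding an element of $\ker L$ to $u$ changes $q$ by an arbitrary element of $\ker L$. We may therefore take for $q$ one particular solution. The outcome is Table \ref{tab1}.

The table also covers $k=0$. In that case Proposition \ref{pro:straight} gives $\phi=0$ at once.

\begin{table}[ht]
\caption{Equations with $\bar\g=\bb_0,\dots,\bb_4$}\label{tab1}
\begin{center}\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|l|l|}
\hline
$\bar\g$ & Operators & $H$\\ \hline
$\bb_0$ & any admissible pair & $Au+G(t,x,w)$\\ \hline
$\bb_1$ & any admissible pair independent of $t$ & $Au+G(x,w)$\\ \hline
$\bb_2$ & $L=P(D)$, \ $A$ independent of $x$ & $Au+G(t,w)$\\ \hline
$\bb_3$ & $L=P(D)$, \ $A=A_0(D)-\lambda xD$, & $Au+cx^d+G(w)$\\
 & $P(z)=z^k$ if $\lambda\ne0$ & \\ \hline
$\bb_4$ & $L=P(\theta)$, \ $A=x^{-n}A_0(\theta)$, & $Au+x^{-n}\bigl(c\ln^d|x|+G(w)\bigr)$\\
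 & $P(z)$ divides $P(z-n)A_0(z)$ & \\ \hline
\end{tabular}
\end{center}
\end{table}

In Table \ref{tab1}, $P$ and $A_0$ are monic real polynomials of degrees $k$ and $n$, and $c$ is a constant. The number $d\ge0$ is the multiplicity of $0$ (for $\bb_3$) or of $-n$ (for $\bb_4$) as a root of $P$. The divisibility condition expresses admissibility, since $P(\theta)x^{-n}=x^{-n}P(\theta-n)$.

For type $\mathrm A_k$ the algebra is spanned by $W\gen u$ and the fields $\bar X+\beta\gen u$, $\bar X\in\bar\g$. Here $\beta=0$ unless the term with $c$ is present, in which case $\beta$ solves \eqref{cocycle}. For type $\mathrm B_k$ we have $c=0$, the function $G$ is homogeneous of degree one in $w$, and $\g=W\gen u+\spn{u\gen u}+\bar\g$.

\medskip\noindent{\bf III. The algebra $\bb_5$.}
Here $W=\spn{1,x,\dots,x^{k-1}}$. For type $\mathrm A_k$ with $k\ge1$, apply step II to the subalgebra over $\spn{\gen t,\gen x}$. This gives $F=cx^k+G(u_k,\dots,u_{n-1})$. The remaining generator $S+(\mu u+\beta)\gen u$ sends $u_k$ to $(\mu-k)u_k+D^k\beta$. Its commutators with the other two generators show that $D^k\beta=\nu$ is constant. Equation \eqref{deq} separates into
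\[
\nu G_{u_k}+\sum_{j=k}^{n-1}(\mu-j)u_jG_{u_j}-(\mu-n)G=\kappa,\qquad
\beta_t=\kappa+(n+k-\mu)cx^k,
\]
with a constant $\kappa$. Applying $D^k$ to the second equation gives $(n+k-\mu)c=0$. Hence $\beta=\kappa t+\nu x^k/k!$ modulo $W$.

If $\mu\ne k$, adding a multiple of $x^k$ to $u$ removes $\nu$. If $\mu\ne n$, adding a multiple of $t$ removes $\kappa$. The numbers $k$, $n$ and $n+k$ are distinct, so at most one of $c,\kappa,\nu$ survives. We obtain four forms of $F$, listed with the generator over $S$:
\begin{subequations}\label{b5}
\begin{align}
F&=G_\mu(u_k,\dots,u_{n-1}), && S+\mu u\gen u;\label{b5a}\\
F&=cx^k+G_{n+k}(u_k,\dots,u_{n-1}), && S+(n+k)u\gen u;\label{b5b}\\
F&=c\ln|u_k|+G_n(u_k,\dots,u_{n-1}), && S+\bigl(nu+c(n-k)t\bigr)\gen u;\label{b5c}\\
F&=e^{(n-k)u_k}G\bigl(e^{(k-j)u_k}u_j,\ k<j<n\bigr), && S+\bigl(ku-x^k/k!\bigr)\gen u.\label{b5d}
\end{align}
\end{subequations}
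The other generators are $W\gen u$, $\gen t$ and $\gen x$. In \eqref{b5b} the last one is replaced by $\gen x+ck\,tx^{k-1}\gen u$.

For $k=0$ the algebra is equivalent to $\spn{\gen t,\gen x,S+\phi(u)\gen u}$, and we may take $\phi=0$ or $\phi=-1$. This gives \eqref{b5a} with $\mu=0$, or \eqref{b5d}.

For type $\mathrm B_k$ the algebra is $W\gen u+\spn{u\gen u,\gen t,\gen x,S}$. The conditions $\sum u_jF_{u_j}=F$ and $\sum ju_jF_{u_j}=nF$ give
\begin{equation}\label{b5e}
F=u_ky^{n-k}G\bigl(y^{k-j}u_j/u_k,\ k+1<j<n\bigr),\qquad y=u_{k+1}/u_k .
\end{equation}

\subsection{Algebras with $r\ge2$}

\begin{pro}\label{pro:gal}
If $r\ge2$, then $r=2$ and $\h$ is equivalent to one of
\[
\h_1=\spn{\gen x,\ \rho\gen x-\gen u},\quad
\h_2=\spn{\gen u,\ \gen x,\ \rho\gen x-x\gen u},\quad
\h_3=\spn{\gen u,\ \gen x,\ \rho\gen x-u\gen u},
\]
where $\rho=\rho(t)$ is not constant.
\end{pro}

\begin{proof}
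If $\ve=0$, then $\h$ is abelian and we may assume $\gen x\in\h$. The coefficients $\phi$ depend only on $t,u$, and the fields $\phi\gen u$ commute. So the $\phi$ are proportional over $\C$. By Proposition \ref{pro:ind}, $\dim\h=2$ and the second generator has $\phi\neq0$. A change $U(t,u)$ gives $\h_1$.

Let $k\ge1$. We may assume that some $X_1\in\h$ has $\rho=1$ and $\alpha=0$. For $X\in\h$, the commutator $[X_1,X]\in\ve$ acts on $W$ as the scalar $-\alpha_x$. Its trace is zero, so $\alpha=\alpha(t)$. Let $M$ be the matrix of $\gen x$ on $W$. By Proposition \ref{pro:ind}, $\rho(t)M-\alpha(t)$ equals the constant matrix of $X$ on $W$. Some $\rho$ is not constant, so $M$ is scalar. The Wronskian of $W$ is non-zero, and hence $k=1$.

Rescale $u$ so that $W=\spn1$. Then $\alpha$ is a constant for each $X\in\g$, and it vanishes on $[\g,\g]$. For type $\mathrm B_1$ each element of $\h$ equals $\rho\gen x$ modulo $\ve$, so Proposition \ref{pro:ind} would give $r\le1$. Thus $\ve=\spn{\gen u}$.

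Since $r\ge2$, some element of $\h$ has $\alpha=0$ and $\rho\ne0$. Transform it to $\gen x$, keeping $\gen u$. Commuting with $\gen x$ shows that each $X\in\h$ has $\beta=c_Xx+b_X(t)$ with constant $c_X$.

Suppose that $\alpha=0$ on $\h$. The characteristics lie in the $\C$-span of $1,x,u_1$. So $\dim\h=3$, and the third generator has $c_X\ne0$. Scaling it and shifting $x$ gives $\h_2$.

Otherwise take $Z\in\h$ with $\alpha=-1$. If $X\in\h$ has $\alpha=0$, then $[X,Z]\in\ve$ forces $c_X=0$. By Proposition \ref{pro:ind}, such $X$ lie in $\spn{\gen u,\gen x}$. The change $u\to u-c_Zx-b_Z+c_Z\rho_Z$ gives $\h_3$.
\end{proof}

\noindent{\bf I. The case $p=0$.}
Solving \eqref{deq} for $\h_1,\h_2,\h_3$ gives rows 1--3 of Table \ref{tab2}.

\begin{table}[ht]
\caption{Equations with $r=2$}\label{tab2}
\begin{center}\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|l|l|}
\hline
No. & $F$ & Symmetry generators\\ \hline
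1 & $\dot\rho\,uu_1+G(t,u_1,\dots,u_{n-1})$ & $\h_1$\\ \hline
2 & $\frac12\dot\rho\,u_1^2+G(t,u_2,\dots,u_{n-1})$ & $\h_2$\\ \hline
3 & $\dot\rho\,u_1\ln|u_1|+u_1G\bigl(t,\frac{u_2}{u_1},\dots,\frac{u_{n-1}}{u_1}\bigr)$ & $\h_3$\\ \hline
4 & $uu_1+au-bx+G(u_1,\dots,u_{n-1})$ & $\gen t,\ \rho\gen x-\dot\rho\gen u$\\
 & & for all $\rho$ with $\ddot\rho=a\dot\rho+b\rho$\\ \hline
5 & $\frac12u_1^2+au-\frac12bx^2+G(u_2,\dots,u_{n-1})$ & $\gen t,\ e^{at}\gen u,\ \rho\gen x-\dot\rho x\gen u$\\
 & & for all $\rho$ with $\ddot\rho=a\dot\rho+b\rho$\\ \hline
6 & $cu_1\ln|u_1|-\lambda xu_1+u_1G\bigl(\frac{u_2}{u_1},\dots,\frac{u_{n-1}}{u_1}\bigr)$ & $\gen t,\ \gen u,\ e^{\lambda t}\gen x,\ \rho\gen x-u\gen u$,\\
 & & $\dot\rho=\lambda\rho+c$, \ $c\ne0$\\ \hline
7 & $uu_1+G_{1-n}(u_1,\dots,u_{n-1})$ & $\gen t,\ \gen x,\ t\gen x-\gen u,\ S+(1-n)u\gen u$\\ \hline
8 & $\frac12u_1^2+G_{2-n}(u_2,\dots,u_{n-1})$ & $\gen t,\ \gen x,\ \gen u,\ t\gen x-x\gen u,\ S+(2-n)u\gen u$\\ \hline
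\end{tabular}
\end{center}
\end{table}

\medskip\noindent{\bf II. The case $p=1$.}
Let $X_0\in\g$ have $\tau\ne0$.

For $\h_1$, commuting $X_0$ with the two generators shows that its coefficient $\phi$ is affine in $(x,u)$. Hence $X_0$ is mapped to $\pm\gen t$ by a transformation \eqref{equiv} with $U$ affine in $(x,u)$. By \eqref{action}, row 1 becomes
\[
F=\ell_1u_1+\ell_2+G(t,u_1,\dots,u_{n-1}),
\]
where $\ell_1,\ell_2$ are linear forms in $(x,u)$ and $\partial\ell_1/\partial u\ne0$. Invariance under $\gen t$ removes all dependence on $t$. Taking $\ell_1$ as the new $u$ gives the equation of row 4. The elements of $\h$ still have the form $\rho(t)\gen x+\beta(t)\gen u$. For these, \eqref{deq} gives $\beta=-\dot\rho$ and $\ddot\rho=a\dot\rho+b\rho$.

For $\h_2$, the field $X_0$ has constant $\alpha$, and $[\gen x,X_0]\in\h$ shows that $\beta$ is quadratic in $x$. So $X_0$ is mapped to $\pm\gen t$ by a transformation with $U=\kappa(t)u+\gamma(t,x)$, where $\gamma$ is quadratic in $x$. Row 2 becomes the autonomous equation with
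\[
F=\Pi(x,u_1)+au+G(u_2,\dots,u_{n-1}),
\]
where $\Pi$ is a quadratic polynomial containing $u_1^2$. Scaling $u$ and adding to it a quadratic polynomial in $x$ gives $\Pi=\frac12u_1^2-\frac12bx^2+cx$, up to a constant absorbed in $G$. The term $cx$ is removed by
\[
x\to x+Y,\qquad u\to u-\dot Yx+\zeta(t),\qquad \ddot Y=a\dot Y+bY+c,
\]
where $\zeta$ is chosen to cancel the resulting function of $t$. We reach the equation of row 5. Modulo $\gen t$, all elements of $\g$ now have the form $\rho\gen x+(\beta_1(t)x+\beta_0(t))\gen u$. For these, \eqref{deq} gives $\beta_1=-\dot\rho$, $\ddot\rho=a\dot\rho+b\rho$ and $\dot\beta_0=a\beta_0$. Since $\dim\g=4$, the algebra is the one in row 5.

For $\h_3$, put $Z=\rho\gen x-u\gen u$. Subtracting a multiple of $Z$, we may assume that $X_0$ has $\alpha=0$. The commutators $[\gen x,X_0]$ and $[Z,X_0]$ lie in $\spn{\gen u,\gen x}$. So $\beta_x$ and $\rho\beta_x+\beta$ are constant. Hence $\beta$ is constant and may be taken to be zero. A change of $t,x$ maps $X_0$ to $\pm\gen t$. The ideal $\spn{\gen u,\gen x}$ becomes $\spn{\gen u,e^{\lambda t}\gen x}$, and the new coefficient $\rho$ of $Z$ satisfies $\dot\rho\in\spn{e^{\lambda t}}$. Thus $\dot\rho=\lambda\rho+c$, with $c\ne0$ because $r=2$. Solving \eqref{deq} gives row 6.

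\medskip\noindent{\bf III. The case $p=2$.}
Let $\g_1$ be the preimage of the derived algebra of $\g/\h$. It is an ideal with $p=1$, and we bring it to one of rows 4--6. The remaining generator $X$ may be taken with $\tau=nt$. By Proposition \ref{pro:base}, $R=\spn{1,t}$, and $X$ acts invertibly on $R$. Thus $\h=[X,\h]+\ve$. This excludes $\h_3$, since $\alpha$ vanishes on commutators and on $\ve$. In rows 4 and 5 we must have $a=b=0$.

For row 4, the condition $[\g_1,X]\subset\g_1$ gives
\[
X=S+\rho\gen x+\bigl((1-n)u-\dot\rho+c_0\bigr)\gen u
\]
with a quadratic polynomial $\rho$. Let $Y$ be the polynomial solution of \eqref{shift}. The change $x\to x+Y$, $u\to u-\dot Y+c_0/(1-n)$ preserves $\g_1$ and removes $\rho$ and $c_0$. This gives row 7.

For row 5, commuting $X$ with $\gen u,\gen x,\gen t$ gives $X=S+(\alpha u+c_1t+c_2x)\gen u$ modulo $\g_1$. Then
\[
[t\gen x-x\gen u,X]=(1-n)t\gen x+\bigl(c_2t+(1-\alpha)x\bigr)\gen u ,
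\]
so $c_2=0$ and $\alpha=2-n$. Adding a multiple of $t$ to $u$ removes $c_1$, and we obtain row 8.

This completes the classification, which we record as follows.

\begin{thm}\label{thm:solv}
Let $\g$ be a solvable symmetry algebra of a non-linearizable equation \eqref{main}. Then a transformation \eqref{equiv} brings the equation and the algebra to one of the forms in Table~\ref{tab1}, in \eqref{b5}, in \eqref{b5e} or in Table~\ref{tab2}, with $k$ subject to \eqref{kbound}. Conversely, each listed equation admits the algebra listed with it.
\end{thm}

\section{Maximal symmetry algebras}

\subsection{The dimension bound}

For a solvable algebra with $r\le1$, the inequalities \eqref{kbound} give $\dim\ve\le n-1$, while $\dim\bar\g\le3$. The algebras of Table \ref{tab2} have dimension at most five. A non-solvable algebra has dimension at most six, with equality only for $\s_u\oplus\bb_5$. For $n=3$ the only equation invariant under this algebra is \eqref{skdv}. Together with Theorem \ref{thm:lin}, this proves the bound.

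\begin{thm}\label{thm:bound}
The maximal symmetry algebra of a non-linearizable equation \eqref{main} has dimension at most $n+2$, unless $n=3$ and the equation is equivalent to \eqref{skdv}. In that case the dimension is six. For solvable symmetry algebras the bound $n+2$ holds without exception.
\end{thm}

\subsection{Equations containing an arbitrary function}

We discard \eqref{b5a} with $k=n-1$ and $\mu\in\{n-1,n\}$, which gives only linear equations. Every other entry of Theorems \ref{thm:levi} and \ref{thm:solv}, except \eqref{skdv} with its six-dimensional algebra, has the form
\begin{equation}\label{count}
F=F_0+\Omega\,G(I_1,\dots,I_N),\qquad N=n+2-\dim\g ,
\end{equation}
with $\Omega\ne0$ and $G$ arbitrary. This is read off from the lists. For a function $G_\mu$, choose the least $l\ne\mu$ such that $u_l$ is one of its arguments. Then $\Omega=|u_l|^{(\mu-n)/(\mu-l)}$, and the $I_i$ are the functions $u_j|u_l|^{-(\mu-j)/(\mu-l)}$ with $j\ne l$.

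The function $F_0+\Omega I$ defines an invariant equation for every invariant $I$ of $\g$ on $J$. Hence $I_1,\dots,I_N$ is a complete set of invariants. The algebra of \eqref{skdv} has no non-constant invariants on $J$.

\begin{thm}\label{thm:max}
Each algebra in Theorems \ref{thm:levi} and \ref{thm:solv} with $N\ge1$ is the maximal symmetry algebra of some equation \eqref{main}. The only exception is $\s_u\oplus\bb_2$ for $n=3$.
\end{thm}

\begin{proof}
The case $n=3$, $\ve=\s_u$ is treated in \cite[Section 4]{GLZ}. There $\s_u$ and $\s_u\oplus\bb_1$ are shown to be maximal for general $G$, while the equations with $\bb_2$ reduce to \eqref{skdv}.

In every other entry there is $j\ge1$ such that $F_0$ and $\Omega$ are polynomial in $u_j$, the invariants $I_1,\dots,I_{N-1}$ are independent of $u_j$, and $I_N$ has degree one in $u_j$. Indeed, $j=n-1$ works except in \eqref{b5a} with $k=\mu=n-2$. There $F=u_{n-1}^2G(u_{n-2})$, and $j=n-2$ works. Choose
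\[
G=e^{I_N}+e^{2I_N}+\sum_{i<N}I_ie^{(i+2)I_N}.
\]
Then $\Lambda\ne0$, so the equation is not linearizable. For any symmetry $X$, equation \eqref{deq} takes the form
\[
c_0+c_1G+\Omega\sum_{i=1}^N(XI_i)\frac{\partial G}{\partial I_i}=0,
\]
where $c_0$, $c_1$ and the $XI_i$ are polynomial in $u_j$. The coefficients of the distinct exponentials must vanish separately. Those of $e^{I_N}$ and $e^{2I_N}$ give $c_1=XI_N=0$, and the others then give $XI_i=0$.

So the maximal algebra has at least $N$ independent invariants on $J$. Applying \eqref{count} to it, we see that its dimension is at most $n+2-N=\dim\g$.
\end{proof}

\subsection{Equations with $(n+2)$-dimensional symmetry algebras}

We now collect the entries with $N=0$. The solvable algebras with $r\le1$ are \eqref{b5} with $k=n-1$ and \eqref{b5e} with $k=n-2$. The scaling $\tilde t=\chi^nt$, $\tilde x=\chi x$, $\tilde u=\eta\chi^{n-1}u$ multiplies $u_{n-1}$ by $\eta$ and $F$ by $\eta/\chi$. An additive constant in $F$ is removed by adding a multiple of $t$ to $u$. Omitting linear equations, we obtain rows 1--5 of Table \ref{tab3}. Table \ref{tab2} contributes only its last row with $n=3$, which gives row 6.

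For the equations \eqref{schw}, a transformation \eqref{equiv} with $U=u$ acts by
\begin{equation}\label{Phi}
\tilde\sigma_j=\chi^{-j-2}\sigma_j,\qquad \tilde\Phi=\chi^{1-n}\Phi-\chi^{-n}(\dot\chi x+\dot Y).
\end{equation}
So for $n=3$ the equations with $\bb_3$ are equivalent to \eqref{skdv}. There remain $\bb_4$ with $n=3$ and $\bb_5$ with $n=4$, which give rows 7 and 8.

\begin{table}[ht]
\caption{Equations with exactly $n+2$ independent symmetries. Here $W_k=\spn{1,x,\dots,x^{k-1}}$. In rows 1, 3, 4 and 6 we take $u_{n-1}>0$.}\label{tab3}
\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|l|l|}
\hline
No. & $n$ & Equation & Maximal symmetry algebra\\ \hline
1 & any & $u_t=u_n+u_{n-1}^{\,s}$, \ $s\ne0,1$ & $W_{n-1}\gen u,\ \gen t,\ \gen x,\ S+\bigl(n-1+\frac1{1-s}\bigr)u\gen u$\\ \hline
2 & any & $u_t=u_n+e^{u_{n-1}}$ & $W_{n-1}\gen u,\ \gen t,\ \gen x,\ S+\bigl((n-1)u-\frac{x^{n-1}}{(n-1)!}\bigr)\gen u$\\ \hline
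3 & any & $u_t=u_n+\ln u_{n-1}$ & $W_{n-1}\gen u,\ \gen t,\ \gen x,\ S+(nu+t)\gen u$\\ \hline
4 & any & $u_t=u_n+u_{n-1}^{(n-1)/n}+cx^{n-1}$, \ $c\ne0$ & $W_{n-1}\gen u,\ \gen t,\ \gen x+c(n-1)tx^{n-2}\gen u$,\\
 & & & $S+(2n-1)u\gen u$\\ \hline
5 & any & $u_t=u_n+c\,u_{n-1}^2/u_{n-2}$, & $W_{n-2}\gen u,\ u\gen u,\ \gen t,\ \gen x,\ S$\\
 & & $c\ne0$, \ $(n,c)\ne(3,-\frac32)$ & \\ \hline
6 & 3 & $u_t=u_3+\frac12u_1^2+c\,u_2^{4/3}$, \ $c\in\R$ & $\gen u,\ \gen t,\ \gen x,\ t\gen x-x\gen u,\ S-u\gen u$\\ \hline
7 & 3 & $u_t=u_1(\sigma+cx^{-2})$, \ $c\ne0$ & $\s_u\oplus\spn{\gen t,S}$\\ \hline
8 & 4 & $u_t=u_1(D\sigma+c|\sigma|^{3/2})$, \ $c\ge0$ & $\s_u\oplus\spn{\gen t,\gen x,S}$\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{thm}\label{thm:ext}
The maximal symmetry algebra of a non-linearizable equation \eqref{main} has dimension $n+2$ near a generic point if and only if the equation is equivalent there to one in Table~\ref{tab3}. Equations in different rows, or with different values of $s$ or $c$, are inequivalent. In row 8 with $c>0$, the regions $\sigma>0$ and $\sigma<0$ give inequivalent equations.
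\end{thm}

\begin{proof}
Completeness was shown above. By \eqref{omega}, a linearizable equation has $\omega$ of order at most one. This fails for every equation of the table except row 6 with $c=0$. There $\omega=0$, so a linearizing transformation would have $U_{uu}=0$, and such a transformation cannot remove the term $u_1^2$. Thus no equation of the table is linearizable.

For row 5 we have $1/\Lambda=u_{n-2}/(2c)$. If two such equations are equivalent, \eqref{omega} gives $\tilde u_{n-2}/\tilde c=\chi^{2-n}U_uu_{n-2}/c$. Differentiating with respect to $u_{n-2}$ gives $\tilde c=c$. This argument also covers \eqref{skdv}, which is the excluded case $(n,c)=(3,-\frac32)$.

An equivalence between non-linearizable equations \eqref{schw} preserves the ideal $\s_u$. Every automorphism of $\s_u$ is induced by a M\"obius transformation of $u$, so we may assume $U=u$. By \eqref{Phi}, the constant $c$ is an invariant in row 7, where $c=0$ is \eqref{skdv}. In row 8 only the sign of $c$ can change, and the sign of $\sigma$ is preserved.

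The algebra of \eqref{skdv} has $r=1$ and contains no two-dimensional abelian algebra of fields $\phi\gen u$. So rows 1--4 and 6 are not equivalent to \eqref{skdv} either. By Theorem \ref{thm:bound}, all the algebras of the table are maximal.

The order $n$, the type of $\ve$ and the number $r$ separate each of rows 5--8 from all other rows. In rows 1--4, $\Lambda$ is a non-zero multiple of
\[
u_{n-1}^{s-2},\qquad e^{u_{n-1}},\qquad u_{n-1}^{-2},\qquad u_{n-1}^{-(n+1)/n},
\]
respectively. With the lower variables fixed, an equivalence rescales $\Lambda$ and changes $u_{n-1}$ affinely. This separates these rows and the values of $s$, except that row 4 must still be compared with its limiting case $c=0$.

It remains to show that $c$ is an invariant in row 4, with $c=0$ allowed, and in row 6. In both cases an equivalence preserves $\ve$ and $\bar\g$. This makes $\chi$ constant and gives $U=\eta\chi^{n-1}u+\gamma(t,x)$ with constant $\eta$.

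In row 4, $Y$ is also constant, and the law for $\Lambda$ gives $D^{n-1}\gamma=0$. Comparing the terms $u_{n-1}^{(n-1)/n}$ and $x^{n-1}$ in \eqref{action} gives $\eta=\chi^n$ and $\tilde c=\eta\chi^{-n}c=c$.

In row 6, the term $u_1^2$ gives $\eta=\chi^{-3}$. The terms depending on $u_2$ then give $\tilde c\,|\eta|^{4/3}=c\,\eta/\chi$, so $\tilde c=c$.
\end{proof}

\section{Discussion and conclusions}

Together with the linear classification of \cite{BP}, Theorems \ref{thm:levi} and \ref{thm:solv} describe the Lie point symmetries of all analytic equations \eqref{main} near generic points. Formula \eqref{count} explains the number $n+2$. Apart from the Schwarzian KdV equation, the symmetry algebra of a non-linearizable equation acts locally freely at generic points of the space $J$ on which $F$ is defined. The assumption $n\ge3$ is needed, since the Burgers equation has order two and a five-dimensional algebra.

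For $n=3$, a non-linearizable equation with at least five independent symmetries is equivalent to \eqref{skdv} or to one of rows 1--7 of Table \ref{tab3}. Theorem \ref{thm:levi} confirms, in every order, the absence of semi-direct Levi decompositions conjectured in \cite{GLZ}.

The classification also corrects one remark in the preprint version of \cite{GLZ}, where the realization $A^1_{4,6}$ is said to have no invariant equations. In the row $\bb_4$ of Table \ref{tab1} take $n=3$, $P(z)=(z-\mu)^2+\frac94$ and $A_0(z)=zP(z)$. The equation
\[
u_t=x^{-3}\bigl(\theta w_0+G(w_0)\bigr),\qquad w_0=P(\theta)u,
\]
admits $\gen t$, $S$, $x^\mu\cos\vartheta\,\gen u$ and $x^\mu\sin\vartheta\,\gen u$, where $\vartheta=\frac32\ln x$. Dividing $u$ by $x^\mu\cos\vartheta$ turns this algebra into $A^1_{4,6}$.

Entries of our lists with different $p$, $r$ or type of $\ve$ are inequivalent. Within a family that contains an arbitrary function, some parameters can still be normalized by the residual equivalence transformations. We carried out that normalization only for Table \ref{tab3}. We also make no claim about singular points or about non-analytic $F$.

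\end{document}
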